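\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Qubits on a network of coupled modes: matching upper and lower bounds on the error of the rotating wave approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotating wave approximation (RWA) for the coupling between bosonic modes has been assessed by solving small models for special states, and by upper bounds that were not known to be tight. We determine its worst-case error, up to absolute constants, for networks of modes coupled longitudinally to dephasing qubits. The result covers any number of modes and qubits, any qubit-mode coupling, all states with at most $n$ excitations, and all times beyond the inverse mode frequency. The error consists of a bounded pair-creation term, a Bloch-Siegert drift and an Ising drift. For two bare oscillators, it replaces the known $n^3$ bound on the drift by the optimal linear one. We construct an excitation-conserving Hamiltonian whose error does not grow in time, and prove that no approximation with the same conservation law does better by more than a constant factor. Finally, we show that for weakly coupled qubits the RWA predicts the purity correctly at all times, yet it can miss an almost maximally entangled state however weak the coupling between the modes is.
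\end{abstract}

\maketitle

\section{Introduction}

Coupled resonators carry quantum information between qubits in cavity and circuit quantum electrodynamics. Their interaction is usually simplified by the rotating wave approximation (RWA), which drops the terms that create or destroy pairs of excitations. The customary condition is that the coupling $\lambda$ be small compared with the mode frequency $\omega$. It says nothing about the photon number, the size of the network, the elapsed time or the noise.

C\'ardenas, Teixeira and Semi\~ao \cite{cts17} examined this question for two coupled modes, each interacting longitudinally with a dephasing qubit, a setup introduced in Ref.~\cite{cps15}. They solved the model with and without the RWA for coherent states of the modes and compared the solutions at selected parameters. The purity of the qubits was well reproduced at $\lambda=0.05\,\omega$, but their entanglement was not. Exact solutions of longitudinal models now extend to many spins, lossy modes and spin relaxation \cite{mag26}. Such solutions do not by themselves delimit where the RWA is valid.

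Rigorous error estimates have been developed separately. Upper bounds and a short-time lower bound are known for the Rabi model \cite{bfhl24}. Upper bounds are known for the Dicke model \cite{rbl24}, structured fields \cite{blp26} and open systems with bounded generators \cite{bfgy26}. For coupled modes, the closest result we know is that of Heib \emph{et al.} \cite{heib24}. For two resonant oscillators without qubits, and a Fock state $\psi$ with $n$ photons in total, they proved
\begin{multline}
\|(e^{-iHt}-e^{-iH_{\rm RWA}t})\psi\|\\
\le \frac{2\lambda}{\omega}(n+4)\,[1+6\lambda t(n+1)(n+4)].
\label{eq:heib}
\end{multline}
They also computed the fidelity for pure Gaussian states. They expected that the power of $n$ could be lowered and that a lower bound would exclude convergence in operator norm.

In this work we prove both expectations and obtain matching upper and lower bounds for arbitrary networks with qubits and dephasing. The main result is Eq.~\eqref{eq:main}. For the setup of Ref.~\cite{cts17} it becomes Eq.~\eqref{eq:dimer}, which gives a necessary and sufficient condition for the RWA throughout that model's parameter range. Section~\ref{sec:model} defines the model. We diagonalize it in Sec.~\ref{sec:diag}, construct a time-uniform approximation in Sec.~\ref{sec:dyn}, and use it to determine the error of the RWA in Sec.~\ref{sec:err}. Purity and entanglement are treated in Secs.~\ref{sec:pur} and \ref{sec:ent}, and Sec.~\ref{sec:conc} concludes. The longer estimates are proved in the Appendix.

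\section{The model}\label{sec:model}

We consider $M$ modes with frequencies $\omega_k$ and $Q$ qubits. We write $W=\mathrm{diag}(\omega_k)$ and $\omega=\min_k\omega_k$. The modes are coupled through a real symmetric matrix $\Lambda$ with zero diagonal, operator norm $\lambda$ and Frobenius norm $\lambda_F$. As in Ref.~\cite{cts17}, we assume $0<\lambda<\omega/2$, which ensures stability. With $\hbar=1$,
\begin{equation}
H_j=\frac{\omega_0}{2}\sum_q\sigma_{z_q}+a^\dagger Wa+\sum_k f_k(a_k+a_k^\dagger)+H_{{\rm BB}_j},
\end{equation}
where $a^\dagger Wa=\sum_{kl}W_{kl}a_k^\dagger a_l$ and $f_k=\sum_qG_{kq}(\sigma_{z_q}+\mu)$, with $G$ and $\mu$ real and arbitrary. The complete model ($j=1$) and its RWA ($j=2$) have
\begin{align}
H_{{\rm BB}_1}&=\tfrac12\sum_{kl}\Lambda_{kl}(a_k+a_k^\dagger)(a_l+a_l^\dagger),\\
H_{{\rm BB}_2}&=a^\dagger\Lambda a .
\end{align}
The state obeys
\begin{equation}
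\dot\rho_j=-i[H_j,\rho_j]+\frac\gamma2\sum_q(\sigma_{z_q}\rho_j\sigma_{z_q}-\rho_j).
\label{eq:master}
\end{equation}
The setup of Ref.~\cite{cts17}, which we call the dimer, has $M=Q=2$, $W=\omega I$, $\Lambda_{12}=\lambda$ and $G=gI$.

The eigenvalues $s\in\{\pm1\}^Q$ of the $\sigma_{z_q}$ are conserved, so $f$ is a real vector in each sector $s$. It follows that
\begin{equation}
\rho_j(t)=\mathcal D_t\big[e^{-iH_jt}\rho\,e^{iH_jt}\big].
\end{equation}
The channel $\mathcal D_t$ multiplies the $(s,s')$ block by $e^{-\gamma t}$ for each qubit on which $s$ and $s'$ differ.

We introduce $K_1=W+2\Lambda$, $K_2=W+\Lambda$ and $\Omega=\|K_2\|\ge\omega$. The RWA conserves the number of excitations above the equilibrium position set by the qubits,
\begin{equation}
N=\sum_kc_k^\dagger c_k,\qquad c=a+K_2^{-1}f .
\end{equation}
For $G=0$ this is the photon number. With the trace distance $T(\rho,\rho')=\frac12\|\rho-\rho'\|_1$, the error of the RWA is
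\begin{equation}
\varepsilon_n(t)=\sup_{0\le\tau\le t}\ \sup_{\rho}\ T\big(\rho_1(\tau),\rho_2(\tau)\big),
\label{eq:err}
\end{equation}
where $\rho$ runs over all qubit-mode states supported on $N\le n$, and $n\ge1$ is an integer. Coherent and thermal states are included at the end of Sec.~\ref{sec:err}. We write $x\asymp y$ when $x/y$ lies between two positive absolute constants. Operator identities are understood on Schwartz space, which all our unitaries preserve.

\section{Results}

\subsection{Diagonalization}\label{sec:diag}

Completing the square gives
\begin{equation}
H_2=c^\dagger K_2c+E_2,\quad
E_j=\frac{\omega_0}{2}\sum_q\sigma_{z_q}-f^TK_j^{-1}f .
\label{eq:H2}
\end{equation}
The $E_j$ are the familiar boson-mediated Ising energies \cite{pc04}. The polaron transformation that takes $a$ to $c$ commutes with $\mathcal D_t$. We may therefore regard the $c_k$ as acting on the modes alone.

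In terms of quadratures, the mode part of $H_1$ is $\frac12p^TWp+\frac12x^TK_1x+\sqrt2f^Tx-\frac12\Tr W$. Its equilibrium position differs from that of $H_2$ by the amplitude
\begin{equation}
\beta=(K_1^{-1}-K_2^{-1})f=-K_1^{-1}v_s,\quad v_s=\Lambda K_2^{-1}f .
\end{equation}
We set $v=\max_s|v_s|$ and define a real symmetric matrix $R$ by
\begin{equation}
e^{2R}=W^{-1/2}\big(W^{1/2}K_1W^{1/2}\big)^{1/2}W^{-1/2}.
\end{equation}
Then $e^{2R}We^{2R}=K_1$. The canonical change $x\to e^{-R}x$, $p\to e^Rp$ thus gives the kinetic and potential energies the same matrix,
\begin{equation}
K_3=e^RWe^R=e^{-R}K_1e^{-R}.
\label{eq:K3}
\end{equation}
For a symmetric matrix $Z$, let $P_Z=\frac12\sum_{kl}Z_{kl}c_k^\dagger c_l^\dagger$. The displacement and the squeezing are implemented by $U=e^{P_R-P_R^\dagger}D(\beta)$, with $D(\beta)=e^{\beta\cdot c^\dagger-\beta^*\cdot c}$. We obtain
\begin{gather}
H_1=U^\dagger H_3U-\tfrac12\Tr(K_2-K_3),\label{eq:conj}\\
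H_3=c^\dagger K_3c+E_1 .
\end{gather}
Like $H_2$, the Hamiltonian $H_3$ conserves $N$.

We need the size of $U$. If $Ry=ry$ with $|y|=1$, then $e^{4r}y^TWy=y^TK_1y$, so
\begin{equation}
r=\frac14\ln\frac{y^TK_1y}{y^TWy},\qquad |r|\le\frac{|y^T\Lambda y|}{2(\omega-2\lambda)} .
\label{eq:r}
\end{equation}
The inequality holds because both quadratic forms are at least $\omega-2\lambda$. Applying it to an eigenbasis of $R$, and using $\|K_1^{-1}\|\le1/(\omega-2\lambda)$, we find
\begin{equation}
\begin{gathered}
\|R\|\le\frac{\lambda}{2(\omega-2\lambda)},\qquad
\|R\|_F\le\frac{\lambda_F}{2(\omega-2\lambda)},\\
|\beta|\le\frac{v}{\omega-2\lambda}.
\end{gathered}
\label{eq:size}
\end{equation}
For the dimer, $r_\pm=\frac14\ln(1\pm2\lambda/\omega)$. The factor $\frac14$ is missing in the preprint of Ref.~\cite{cts17}.

\subsection{Dynamics}\label{sec:dyn}

The strength of the counter-rotating terms on states with $n$ excitations is measured by the rate
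\begin{equation}
\kappa_n=\sqrt{n+1}\,\Big(\sqrt{\lambda_F^2+n\lambda^2}+4v\Big).
\label{eq:kappa}
\end{equation}
Its form comes from the following estimate, proved in Appendix~\ref{app:pair}. For a unit vector $\psi$ with $\langle N^2\rangle\le n^2$,
\begin{equation}
\|P_Z\psi\|+\|P_Z^\dagger\psi\|\le\sqrt{(n+1)(\|Z\|_F^2+n\|Z\|^2)} .
\label{eq:pair}
\end{equation}
Linear terms satisfy the elementary bound $\|(\beta\cdot c^\dagger\pm\beta^*\cdot c)\psi\|\le2\sqrt{n+1}\,|\beta|$.

For self-adjoint $Y$ one has $\|(e^{iY}-1)\psi\|\le\|Y\psi\|$. Together with Eqs.~\eqref{eq:size} and \eqref{eq:pair}, this gives
\begin{align}
\|(U-1)\psi\|&\le\|(D(\beta)-1)\psi\|+\|(e^{P_R^\dagger-P_R}-1)\psi\|\nonumber\\
&\le\frac{\kappa_n}{2(\omega-2\lambda)} .
\end{align}
The same bound holds for $\psi_t=e^{-iH_3t}\psi$, since $H_3$ conserves $N$. Hence
\begin{align}
\|U^\dagger e^{-iH_3t}U\psi-\psi_t\|&\le\|(U-1)\psi\|+\|(U-1)\psi_t\|\nonumber\\
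&\le\frac{\kappa_n}{\omega-2\lambda}.
\label{eq:vec}
\end{align}
Let $\rho_3$ solve Eq.~\eqref{eq:master} with $H_3$. We purify $\rho$ and use that $\mathcal D_t$ contracts the trace distance. For every state with $\Tr\rho N^2\le n^2$ and \emph{every} $t\ge0$,
\begin{equation}
T\big(\rho_1(t),\rho_3(t)\big)\le\min\Big\{\frac{\kappa_n}{\omega-2\lambda},\frac{2\kappa_n}{\omega}\Big\}.
\label{eq:uniform}
\end{equation}
The second bound is trivial if $\kappa_n\ge\omega/2$. Otherwise it follows from the first, because $2\lambda\le\kappa_n$.

Conjugating by a unitary close to the identity is the idea behind the ``eternal'' approximations constructed for bounded perturbations in Refs.~\cite{eternal,wander}. Here the perturbation is unbounded, and Eq.~\eqref{eq:pair} takes the place of its norm.

Equation~\eqref{eq:uniform} is optimal up to a factor that depends only on $\Omega/\omega$. Let $t_0=\min\{1/\Omega,1/(16\kappa_n)\}$. In Appendix~\ref{app:leak} we show that there is an initial state with $N=n$ for which
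\begin{equation}
T\big(\rho_1(t_0),\rho'\big)\ge\frac1{16}\min\Big\{\frac1{16},\frac{\kappa_n}{\Omega}\Big\}
\label{eq:lower}
\end{equation}
for \emph{all} states $\rho'$ supported on $N\le n$. This applies to the RWA and to every other approximation that does not increase $N$, including nonlinear, time-dependent and dissipative ones.

\subsection{Error of the rotating wave approximation}\label{sec:err}

Let $\varepsilon_n^{\rm sec}(t)$, the secular error, be defined by Eq.~\eqref{eq:err} with $\rho_3$ in place of $\rho_1$. By Eq.~\eqref{eq:uniform},
\begin{equation}
|\varepsilon_n(t)-\varepsilon_n^{\rm sec}(t)|\le2\kappa_n/\omega .
\label{eq:close}
\end{equation}
We now take $t\ge1/\omega\ge t_0$, so that Eq.~\eqref{eq:lower} bounds $\varepsilon_n(t)$ from below. If $\kappa_n\ge\Omega/16$, then $\varepsilon_n\ge1/256$. Otherwise $\kappa_n\le16\,\Omega\,\varepsilon_n$, and
\[
\frac{\kappa_n}{\omega}+\varepsilon_n^{\rm sec}\le\varepsilon_n+\frac{3\kappa_n}{\omega}\le\Big(1+\frac{48\,\Omega}{\omega}\Big)\varepsilon_n .
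\]
This proves our main result. \emph{For every network with $\Omega\le5\omega$, all $G$, $\mu$, $\gamma$ and $n$, and all $t\ge1/\omega$,}
\begin{equation}
\frac1{256}\le\frac{\varepsilon_n(t)}{\min\{1,\ \kappa_n/\omega+\varepsilon_n^{\rm sec}(t)\}}\le2 .
\label{eq:main}
\end{equation}
The condition on $\Omega$ holds whenever the mode frequencies lie within two octaves, and we assume it in the rest of this subsection. For wider spectra, 256 is replaced by $\max\{256,1+48\,\Omega/\omega\}$.

It remains to evaluate $\varepsilon_n^{\rm sec}$. The Hamiltonians $H_3$ and $H_2$ differ in two commuting ways. The first is the Bloch-Siegert shift $K_2\to K_3$. Let $\theta_k\in(-\pi,\pi]$ be the eigenphases of the $M\times M$ matrix $u(\tau)=e^{iK_2\tau}e^{-iK_3\tau}$. Let $\vartheta(\tau)$ be the length of the smallest interval containing them and zero. The second difference is the Ising energy
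\begin{align}
\phi(s)=E_1-E_2&=f^T(K_2^{-1}-K_1^{-1})f\nonumber\\
&=\phi_0+\sum_qb_qs_q+\sum_{q<r}J_{qr}s_qs_r .
\label{eq:phi}
\end{align}
Regarding the last expression as a polynomial on $\mathbb R^Q$, we define
\begin{equation}
\Delta=\max_s\phi-\min_s\phi,\qquad L=\max_s|\nabla\phi(s)|,
\end{equation}
with extrema over $\{\pm1\}^Q$ and the Euclidean norm.

Consider first $\gamma=0$. On $N\le n$, the unitary $e^{iH_2\tau}e^{-iH_3\tau}$ has eigenphases $\sum_km_k\theta_k-\phi(s)\tau$, with integers $m_k\ge0$ and $\sum_km_k\le n$. They span an interval of length $w=n\vartheta(\tau)+\Delta\tau$. If $w\le\pi$, the convex hull of the eigenvalues lies at distance $\cos(w/2)$ from the origin. The largest trace distance is then $\sin(w/2)$, as in the discrimination of unitaries \cite{acin01}. Since $w$ starts at zero and is continuous until it reaches $\pi$,
\begin{equation}
\varepsilon_n^{\rm sec}(t)=h\Big(\max_{\tau\le t}\,[n\vartheta(\tau)+\Delta\tau]\Big),
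\label{eq:sec0}
\end{equation}
where $h(x)=\sin(\frac12\min\{x,\pi\})\asymp\min\{1,x\}$.

For resonant modes, $W=\omega I$, the matrix $K_3=\sqrt{\omega K_1}$ commutes with $K_2$, and $K_2-K_3\ge0$. Thus $\vartheta=\delta\tau$ until it reaches $\pi$. In terms of the eigenvalues $\lambda_k$ of $\Lambda$,
\begin{equation}
\delta=\max_k\frac{\lambda_k^2}{\omega+\lambda_k+\sqrt{\omega^2+2\omega\lambda_k}},
\end{equation}
which lies between $\lambda^2/(3\omega)$ and $2\lambda^2/\omega$. For every resonant network without dephasing, and at all times, we therefore have
\begin{equation}
\big|\varepsilon_n(t)-h\big((n\delta+\Delta)t\big)\big|\le\frac{\kappa_n}{\omega-2\lambda}.
\label{eq:exact}
\end{equation}
This fixes the limiting error curve as $\kappa_n/\omega\to0$, including its constants. Appendix~\ref{app:det} gives two-sided bounds on $\vartheta$ for detuned modes.

For $\gamma\ge0$ we separate the two contributions,
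\begin{align}
\varepsilon_n^{\rm BS}(t)&=h\big(n\max_{\tau\le t}\vartheta(\tau)\big),\\
\varepsilon^{\rm I}(t)&=\sup_{\tau\le t,\,\varrho}T\big(\mathcal D_\tau[e^{-i\phi\tau}\varrho\,e^{i\phi\tau}],\mathcal D_\tau[\varrho]\big),
\end{align}
where $\varrho$ is a state of the qubits only. Then
\begin{equation}
\max\{\varepsilon_n^{\rm BS},\varepsilon^{\rm I}\}\le\varepsilon_n^{\rm sec}\le\varepsilon_n^{\rm BS}+\varepsilon^{\rm I}.
\label{eq:split}
\end{equation}
For the lower bound, prepare the qubits in a configuration $s$, or the modes in the vacuum of $c$. The upper bound is the triangle inequality through the Hamiltonian $c^\dagger K_3c+E_2$. Correlations with the modes cannot increase the Ising term, because any isometry $\ket s\mapsto\ket s\ket{\psi_s}$ intertwines both $\mathcal D_\tau$ and $e^{-i\phi\tau}$.

With $t_\gamma=\min\{t,1/(2\gamma)\}$, Appendix~\ref{app:ising} shows that
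\begin{gather}
e^{-Q\gamma t}h(\Delta t)\le\varepsilon^{\rm I}(t)\le h(\Delta t),\label{eq:I1}\\
\frac1{12}\min\Big\{\frac1{24},Lt_\gamma\Big\}\le\varepsilon^{\rm I}(t)\le\frac{L}{2\gamma}.\label{eq:I2}
\end{gather}
Consequently, with constants independent of $Q$,
\begin{equation}
\varepsilon^{\rm I}(t)\asymp
\begin{cases}
\min\{1,\Delta t\},& Q\gamma t\le1,\\
\min\{1,L/\gamma\},& 2\gamma t\ge1 .
\end{cases}
\label{eq:I3}
\end{equation}
Dephasing thus stops the Ising drift, at a level set by the gradient of $\phi$ rather than its range. Since $\Delta\le2\sqrt Q\,L$, we also have $\varepsilon^{\rm I}\le\sqrt Q\,Lt_\gamma$ at all times.

For the dimer, $\lambda_F=\sqrt2\lambda$ and $v\asymp\lambda|g|(1+|\mu|)/\omega$. With $k_\pm=\lambda/[(\omega\pm\lambda)(\omega\pm2\lambda)]$, Eq.~\eqref{eq:phi} has $J_{12}=g^2(k_++k_-)$ and $b_1=b_2=2\mu g^2k_+$. Hence $L\asymp(1+|\mu|)g^2\lambda/\omega^2$ for $\lambda\le\omega/4$, and Eq.~\eqref{eq:main} becomes
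\begin{multline}
\varepsilon_n(t)\asymp\min\Big\{1,\ \frac{n\lambda}{\omega}+\frac{n\lambda^2t}{\omega}\\
+(1+|\mu|)\frac{|g|\lambda}{\omega^2}\big(\sqrt n+|g|\,t_\gamma\big)\Big\}.
\label{eq:dimer}
\end{multline}
For $\lambda>\omega/4$ both sides are of order one. The formula therefore holds for all $\lambda<\omega/2$, all $g$, $\mu$, $\gamma$, $n$, and all $t\ge1/\omega$. The RWA is uniformly accurate on these states if and only if each term is small.

To compare with Eq.~\eqref{eq:heib}, set $g=0$. The constant in Eq.~\eqref{eq:conj} is at most $\delta$ in modulus. Equation~\eqref{eq:vec} then gives, for any unit vector with at most $n$ photons,
\begin{multline}
\|(e^{-iH_1t}-e^{-iH_2t})\psi\|\\
\le\frac{\lambda\sqrt{(n+1)(n+2)}}{\omega-2\lambda}+(n+1)\,\delta\,t .
\end{multline}
The drift is linear rather than cubic in $n$, and Eq.~\eqref{eq:dimer} shows that this is optimal. Equation~\eqref{eq:lower} also gives $\sup_n\varepsilon_n(t)\ge1/256$ for every $t>0$, which excludes convergence in norm. In large networks a different scaling appears. For $G=0$ and $\lambda_F^2\asymp M\lambda^2$, as in a uniform chain, the bounded part of the error scales as $(\lambda/\omega)\sqrt{n(M+n)}$.

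Finally, the sharp cutoff on $N$ is not essential. For $\langle N^2\rangle\le n^2$, the passive transformation $u(\tau)$ moves a unit vector by at most $n\vartheta(\tau)$. The error is then at most $2\kappa_n/\omega+\pi\varepsilon_n^{\rm BS}+\varepsilon^{\rm I}$, while the lower bounds are inherited. So Eqs.~\eqref{eq:main} and \eqref{eq:dimer} also hold on this larger class, with another absolute constant in the upper bound. The class contains thermal states for $n$ large enough. It contains the initial states of Ref.~\cite{cts17}, with coherent amplitudes $z$, once $n\ge\frac12+\max_s|z+K_2^{-1}f|^2$.

\subsection{Purity of the two-qubit subsystem}\label{sec:pur}

We now ask which errors are seen by the qubits. Two qubits couple with strength $g$ to distinct modes $A$ and $B$ of an arbitrary network with $\lambda\le\omega/4$. By Eq.~\eqref{eq:H2}, $E_j$ contains the interaction $\frac12\chi_j\sigma_{z_A}\sigma_{z_B}$, where
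\begin{equation}
\chi_j=-4g^2(K_j^{-1})_{AB}.
\label{eq:chi}
\end{equation}
The qubits start in $\ket{++}$. The modes start in any state whose covariance matrix is at most $\nu\ge1$ times that of the vacuum. The state need not be Gaussian, and $\nu=1$ for coherent states.

Let $\varrho_j(t)$ be the state produced from $\ket{++}$ by the interaction $\chi_j$ and dephasing alone. Appendix~\ref{app:overlap} shows that, up to local $z$ rotations, the reduced state has elements
\begin{equation}
\begin{gathered}
\bra s\rho_{AB_j}(t)\ket{s'}=\bra s\varrho_j(t)\ket{s'}\,\Theta_{ss'}(t),\\
|\Theta_{ss'}-1|\le\zeta\equiv\frac{36\,\nu g^2}{(\omega-2\lambda)^2},
\end{gathered}
\label{eq:theta}
\end{equation}
with $\Theta_{ss}=1$ and $|\Theta_{ss'}|\le1$. The bound does not depend on time, network size or coherent amplitudes.

The purity of $\varrho_j$ is $\mathcal P_0=\frac14(1+e^{-2\gamma t})^2$, whatever $\chi_j$ is. The purity $\mathcal P_j$ of $\rho_{AB_j}$ is the sum of the squared moduli of its elements. Therefore $(1-2\zeta)\mathcal P_0\le\mathcal P_j\le\mathcal P_0$, and
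\begin{equation}
\sup_{t\ge0}|\mathcal P_1(t)-\mathcal P_2(t)|\le2\zeta .
\label{eq:pur}
\end{equation}
For small $g$, the purity is insensitive to the error in $\chi_j$.

\subsection{Entanglement of the qubits}\label{sec:ent}

We use the negativity $\mathcal N=2\max\{0,-e_{\min}\}$, where $e_{\min}$ is the lowest eigenvalue of the partial transpose. It approaches zero or one exactly when the entanglement of formation does \cite{ver01}. With $\eta=e^{-\gamma t}$, and with the left factor of each product acting on qubit $A$,
\begin{multline}
4\varrho_j=1+\eta^2\sigma_x\!\otimes\!\sigma_x+\eta\cos(\chi_jt)(\sigma_x\!\otimes\!1+1\!\otimes\!\sigma_x)\\
+\eta\sin(\chi_jt)(\sigma_y\!\otimes\!\sigma_z+\sigma_z\!\otimes\!\sigma_y).
\end{multline}
The partial transpose commutes with $\sigma_x\otimes\sigma_x$. Its eigenvalues are $\frac14(1+\eta^2\pm2\eta\cos\chi_jt)\ge0$ and $\frac14(1-\eta^2\pm2\eta\sin\chi_jt)$. By Eq.~\eqref{eq:theta}, passing to $\rho_{AB_j}$ changes three entries in each row by at most $\zeta/4$ each. The eigenvalues move by at most $3\zeta/4$, so at all times
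\begin{equation}
\Big|\mathcal N_j-e^{-\gamma t}\max\{0,|\sin\chi_jt|-\sinh\gamma t\}\Big|\le\tfrac32\zeta .
\label{eq:neg}
\end{equation}
Up to this remainder, entanglement appears if and only if $\gamma<|\chi_j|$.

The RWA does not reproduce $\chi_1$ even as $\lambda\to0$. Let the coupling graph be bipartite with $\Lambda_{kl}\ge0$, and let $A$ and $B$ be at finite graph distance $\ell$. For $x=1,2$,
\begin{equation}
(W+x\Lambda)^{-1}_{AB}=\sum_{m\ge\ell}(-x)^m\big[(W^{-1}\Lambda)^mW^{-1}\big]_{AB}.
\end{equation}
Only terms with $m-\ell$ even contribute, and they all have the same sign. Hence
\begin{equation}
\chi_1/\chi_2\ge2^\ell .
\end{equation}
Now choose $\gamma=|\chi_2|$, and evaluate Eq.~\eqref{eq:neg} for $j=1$ at $t_*=\pi/(2|\chi_1|)$. Using $e^{-y}(1-\sinh y)\ge1-2y$, we obtain
\begin{equation}
\sup_{t\ge0}\mathcal N_2(t)\le\tfrac32\zeta,\qquad
\mathcal N_1(t_*)\ge1-\frac{\pi}{2^{\ell}}-\tfrac32\zeta .
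\end{equation}
For large $\ell$ and small $g$, the RWA predicts almost no entanglement at any time, while the complete model reaches almost a Bell state. This holds for arbitrarily small $\lambda/\omega$, although $t_*$ is then long and $\gamma$ correspondingly small.

For the dimer, $\chi_1=8g^2\lambda/(\omega^2-4\lambda^2)$ and $\chi_2=4g^2\lambda/(\omega^2-\lambda^2)$. At the values $\lambda=0.05\,\omega$, $g=0.025\,\omega$ and $\gamma=5\times10^{-5}\omega$ of Ref.~\cite{cts17}, one has $\zeta<0.03$ but $\chi_1-\chi_2\approx2.5\,\gamma$. Equations~\eqref{eq:pur} and \eqref{eq:neg} thus explain why purity and entanglement behaved so differently there.

\section{Conclusion}\label{sec:conc}

We have determined the error of the RWA for networks of modes with longitudinally coupled, dephasing qubits, with upper and lower bounds whose ratio does not depend on the size of the system. The two drifts are removed for all times by replacing $H_2$ with $H_3$. The remaining error, of order $\kappa_n/\omega$, is unavoidable for any approximation that conserves $N$. Weak coupling between the modes is not sufficient for the RWA: on the dephasing time scale one also needs $L\ll\gamma$.

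We have not optimized the constants in Eq.~\eqref{eq:main}. That equation holds for all $t\ge1/\omega$, but for many qubits in the window $1/Q<\gamma t<1/2$ our closed-form bounds on $\varepsilon^{\rm I}$ match only within a factor of order $\sqrt Q$. Transverse qubit fields and photon loss are not covered.

\appendix*
\section{}

\subsection{Pair creation}\label{app:pair}

Let $Z$ be complex symmetric, with $F=\|Z\|_F$ and $z=\|Z\|\le F$. Let $p_m$ be the squared norm of $P_Z$ restricted to $N=m$, with $p_{-1}=p_{-2}=0$. The canonical commutation relations give
\begin{equation}
P_Z^\dagger P_Z=P_ZP_Z^\dagger+\tfrac12F^2+c^\dagger ZZ^\dagger c .
\end{equation}
On $N=m$ the first term on the right has norm $p_{m-2}$, and the last lies between $0$ and $mz^2$. Thus
\begin{equation}
p_{m-2}+\tfrac12F^2\le p_m\le p_{m-2}+\tfrac12F^2+mz^2 .
\end{equation}
The sequence $\frac14(m+2)(F^2+mz^2)$ satisfies the upper recursion with equality and is nonnegative at $m=-1,-2$, so it bounds $p_m$. The lower recursion gives $p_m\ge\frac14(m+1)F^2$. By the Takagi factorization, a change of mode basis makes $Z$ diagonal with $Z_{11}=z$. The Fock state $\ket{m,0,\dots,0}$ then gives $p_m\ge\frac14(m+1)(m+2)z^2$. Altogether,
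\begin{equation}
\frac{m+1}{4}\max\{F^2,mz^2\}\le p_m\le\frac{m+2}{4}(F^2+mz^2).
\label{eq:pm}
\end{equation}
Different sectors of $N$ have orthogonal images. If $\langle N^2\rangle\le n^2$, and hence $\langle N\rangle\le n$, we get $\|P_Z\psi\|^2\le\frac14(n+2)(F^2+nz^2)$ and $\|P_Z^\dagger\psi\|^2\le\frac14n(F^2+nz^2)$. Equation~\eqref{eq:pair} follows from $\sqrt{n+2}+\sqrt n\le2\sqrt{n+1}$.

\subsection{The lower bound}\label{app:leak}

Prepare the qubits in a configuration with $|v_s|=v$, so that dephasing has no effect. Substituting $a=c-K_2^{-1}f$, we find that $H_1-H_2$ equals $P_\Lambda-v_s\cdot c^\dagger+{\rm H.c.}$ plus a constant. In the interaction picture of $H_2$ it becomes
\begin{equation}
V(\tau)=P_{\Lambda(\tau)}-v(\tau)\cdot c^\dagger+{\rm H.c.},
\end{equation}
with $\Lambda(\tau)=e^{iK_2\tau}\Lambda e^{iK_2\tau}$ and $v(\tau)=e^{iK_2\tau}v_s$. By Eq.~\eqref{eq:pair}, $V(\tau)$ has norm at most $\kappa_n$ on $N\le n$. It raises $N$ by at most two, and $\kappa_{n+2}\le2\kappa_n$ because $\lambda\le\lambda_F$. For a unit vector $\psi$ with $N=n$, the propagator $U_I$ obeys
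\begin{multline}
U_I(t,0)\psi=\psi-i\int_0^t\!d\tau\,V(\tau)\psi\\
-\int_0^t\!d\tau\!\int_\tau^t\!d\tau'\,U_I(t,\tau')V(\tau')V(\tau)\psi .
\label{eq:dyson}
\end{multline}
The last term has norm at most $\frac12t^2\kappa_{n+2}\kappa_n\le(\kappa_nt)^2$.

Let $\bar\Lambda$ and $\bar v$ be the integrals of $\Lambda(\tau)$ and $v(\tau)$ over $[0,t]$, with $\Omega t\le1$. The midpoint rule has error at most $t^3/24$ times the largest norm of the second derivative. In either matrix norm, $\|\ddot\Lambda\|\le4\Omega^2\|\Lambda\|$, and $|\ddot v|\le\Omega^2v$. Hence
\begin{equation}
\|\bar\Lambda\|_F\ge\tfrac56t\lambda_F,\quad\|\bar\Lambda\|\ge\tfrac56t\lambda,\quad|\bar v|\ge\tfrac{23}{24}tv .
\end{equation}
With $X=\max\{\|\bar\Lambda\|_F,\sqrt n\|\bar\Lambda\|,2|\bar v|\}$, this implies
\begin{equation}
\kappa_nt\le\big(\tfrac65\sqrt2+\tfrac{48}{23}\big)\sqrt{n+1}\,X\le4\sqrt{n+1}\,X .
\end{equation}
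The part of the first-order term with $N>n$ consists of the orthogonal vectors $P_{\bar\Lambda}\psi$ and $\bar v\cdot c^\dagger\psi$. We can choose $\psi$ so that one of them has norm at least $\frac12\sqrt{n+1}\,X\ge\kappa_nt/8$. This follows from Eq.~\eqref{eq:pm} or, if $X=2|\bar v|$, by putting all excitations in the mode $\bar v$.

Let $\Pi$ project onto $N\le n$, and let $\psi'$ be the exact state at $t_0$. Since $H_2$ commutes with $\Pi$, Eq.~\eqref{eq:dyson} yields
\begin{equation}
q\equiv\|(1-\Pi)\psi'\|\ge\frac{\kappa_nt_0}{8}-(\kappa_nt_0)^2\ge\frac{\kappa_nt_0}{16}.
\end{equation}
Any state $\rho'$ supported on $N\le n$ satisfies $\rho'\le\Pi$. Its trace distance from $\psi'$ is therefore at least the largest eigenvalue of $\ket{\psi'}\bra{\psi'}-\Pi$. On the span of $\Pi\psi'$ and $(1-\Pi)\psi'$, that eigenvalue equals $q$. This proves Eq.~\eqref{eq:lower}.

\subsection{Detuned modes}\label{app:det}

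With $C=\cosh R$ and $S=\sinh R$, Eq.~\eqref{eq:K3} gives
\begin{equation}
K_2=CK_3C+SK_3S,\quad\Lambda=CK_3S+SK_3C .
\end{equation}
The first identity implies $\|K_3\|\le\|CK_3C\|\le\Omega$ and $\|K_2-K_3\|\le2\Omega\sinh^2\|R\|$. It also gives $\Tr(K_2-K_3)=2\Tr(SK_3S)$. The second then gives
\[
\lambda_F^2\le4\|CK_3C\|\Tr(SK_3S)\le2\Omega\Tr(K_2-K_3).
\]
The eigenphases of $u(\tau)$ obey $|\theta_k|\le\tau\|K_2-K_3\|$. Until $\vartheta$ reaches $\pi$, they sum to $\tau\Tr(K_2-K_3)$, by continuity and the value of $\det u$. Therefore
\begin{equation}
\min\Big\{\pi,\frac{\lambda_F^2t}{2M\Omega}\Big\}\le\max_{\tau\le t}\vartheta(\tau)\le4\Omega t\sinh^2\|R\| .
\end{equation}
If $\lambda_F^2\asymp M\lambda^2$, $\lambda\le\omega/4$ and $\Omega\le5\omega$, then $\varepsilon_n^{\rm BS}\asymp\min\{1,n\lambda^2t/\omega\}$, as at resonance.

\subsection{The Ising term}\label{app:ising}

The upper bound in Eq.~\eqref{eq:I1} is the value at $\gamma=0$. For the lower bound, take an equal superposition of configurations that maximize and minimize $\phi$. It gives a distance of at least $e^{-Q\gamma\tau}|\sin(\Delta\tau/2)|$.

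For the upper bound in Eq.~\eqref{eq:I2}, we use the freedom to rotate the environment of a channel, as in noisy metrology \cite{fi08,esc11}. The channel $\mathcal D_\tau$ is obtained by attaching to each qubit an ancilla in the state
\begin{equation}
\ket{e_{s_q}}=\sqrt{\tfrac{1+s_q\alpha}{2}}\,\ket0+\sqrt{\tfrac{1-s_q\alpha}{2}}\,\ket1,
\end{equation}
with $\alpha^2=1-e^{-2\gamma\tau}$, and tracing it out. Given $s$, the ancilla observables $Y_q=(\ket0\bra0-\ket1\bra1)/\alpha$ are independent, with means $s_q$ and variance $V_0=1/(e^{2\gamma\tau}-1)$. So $\phi(Y)$ has mean $\phi(s)$ and variance
\begin{equation}
V_0|\nabla\phi(s)|^2+V_0^2\sum_{q<r}J_{qr}^2\le\frac{L^2}{4\sinh^2\gamma\tau}.
\end{equation}
Here we used $\sum_{q<r}J_{qr}^2\le L^2$, which follows by averaging $|\nabla\phi|^2$ over $s$. The unitary $e^{-i\tau\phi(Y)}$ acts only on the ancillas and leaves the reduced state unchanged. For a purification $\Psi$ that includes the ancillas, the trace distance is therefore at most
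\begin{equation}
\big\|\big(e^{-i\tau\phi(\sigma_z)}-e^{-i\tau\phi(Y)}\big)\Psi\big\|\le\frac{L\tau}{2\sinh\gamma\tau}\le\frac L{2\gamma}.
\end{equation}

For the lower bound, assume $L>0$ and let $|\nabla\phi(s^*)|=L$. The gradient is affine, so
\[
\nabla\phi(s^*)=\tfrac{1+\sqrt2}{2}\nabla\phi\big(\tfrac{s^*}{\sqrt2}\big)+\tfrac{1-\sqrt2}{2}\nabla\phi\big(-\tfrac{s^*}{\sqrt2}\big).
\]
One of the points $m=\pm s^*/\sqrt2$ thus has $|\nabla\phi(m)|\ge L/\sqrt2$. Prepare the product state with Bloch vectors $(1/\sqrt2,0,m_q)$. Dephasing for a time $\tau$ turns it into $\varrho_\tau$, with Bloch vectors $(x,0,m_q)$ and $x=e^{-\gamma\tau}/\sqrt2$. Let $y$ be the unit vector along $\nabla\phi(m)$, and define
\begin{gather}
w_q=\arctan y_q,\qquad O(\theta)=e^{i\theta\phi}\sum_qw_q\sigma_{y_q}\,e^{-i\theta\phi},\nonumber\\
\Phi(\theta)=\Tr[\varrho_\tau\sin O(\theta)].
\end{gather}
Since $\|\sin O\|\le1$, the trace distance at time $\tau$ is at least $\frac12[\Phi(\tau)-\Phi(0)]$.

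At $\theta=0$ we have $O'=2\sum_qw_q\sigma_{x_q}\partial_q\phi$ and $O''=-4\sum_qw_q\sigma_{y_q}(\partial_q\phi)^2$. Because $|w|\le1$ and $\sum_q(\partial_q\phi)^2\le L^2$, the Cauchy-Schwarz inequality gives $\|O'\|\le2L$ and $\|O''\|\le4L^2$. These norms do not depend on $\theta$. Duhamel's formula then gives $|\Phi''|\le\|O''\|+\|O'\|^2\le8L^2$.

Next, $e^{iO(0)}=\prod_q\cos w_q\,(1+iy_q\sigma_{y_q})$. As $\phi$ is multilinear and $\varrho_\tau$ is a product state,
\begin{align}
\Phi'(0)&=[\phi(m+xy)-\phi(m-xy)]\prod_q\cos w_q\nonumber\\
&=2x\,|\nabla\phi(m)|\prod_q(1+y_q^2)^{-1/2}\nonumber\\
&\ge e^{-\gamma\tau-1/2}L .
\end{align}
At $\tau=\min\{t_\gamma,1/(24L)\}$ we conclude that $\Phi(\tau)-\Phi(0)\ge L\tau/3-4L^2\tau^2\ge L\tau/6$. This completes the proof of Eq.~\eqref{eq:I2}.

\subsection{Overlaps of the mode states}\label{app:overlap}

A fixed displacement of the modes removes $\mu$. It changes only the initial means of the modes and the qubit frequencies, so we set $\mu=0$. Let $H_j^0$ be the mode Hamiltonian at $g=0$, and let $D$ now displace the operators $a$. The vector $d_s=K_j^{-1}f$ has norm at most $d=\sqrt2|g|/(\omega-2\lambda)$. In the sector $s$,
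\begin{equation}
e^{-iH_jt}=e^{-i(E_j+H_j^0)t}X_s,\quad X_s=D(-d_s(t))D(d_s),
\end{equation}
where $D(d_s(t))=e^{iH_j^0t}D(d_s)e^{-iH_j^0t}$. Hence $\Theta_{ss'}=\langle X_{s'}^\dagger X_s\rangle$, averaged in the initial state of the modes.

The map $d_s\mapsto d_s(t)$ is a rotation, conjugated by the squeezing $R$ when $j=1$. For $\lambda\le\omega/4$, Eq.~\eqref{eq:r} gives $e^{2\|R\|}\le\sqrt2$, so $|d_s(t)|\le\sqrt2\,d$. Thus $X_s=e^{i\varphi_s}D(\xi_s)$, with $|\varphi_s|\le\sqrt2\,d^2$, $|\xi_s|\le(1+\sqrt2)d$ and $\xi_s$ linear in $s$. The initial means contribute a phase linear in $s$. This is a local $z$ rotation, so we may take the means to vanish. The covariance assumption then gives
\begin{equation}
|\langle X_s\rangle-1|\le|\varphi_s|+\tfrac12\nu|\xi_s|^2\le\tfrac92\nu d^2=\zeta/4 .
\end{equation}
It follows that $\langle(X_s-1)^\dagger(X_s-1)\rangle\le\zeta/2$. Finally,
\[
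\Theta_{ss'}-1=\langle(X_{s'}-1)^\dagger(X_s-1)\rangle+\langle X_s-1\rangle+\langle X_{s'}-1\rangle^*,
\]
and the Cauchy-Schwarz inequality yields Eq.~\eqref{eq:theta}.

\end{document}
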